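# Recurrence of biased quantum walks in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A biased quantum walk on a line can be recurrent, and the coins for which this happens are known. Štefaňák, Kiss and Jex left open the corresponding question for non-factorizable coins in higher dimensions. We answer it with a necessary and sufficient condition valid for every dimension, set of steps, coin and initial coin state. In particular, a coin has a recurrent state exactly when, at some quasi-energy, the square root of the norm of the resolvent is not integrable over the momenta. For walks biased along at most one axis we reduce this to an explicit condition on the principal minors of the coin. Bias along two axes allows a further mechanism: we give a planar walk that is transient with equal steps and recurrent with unequal ones. Finally, for almost every coin in $d$ dimensions the probability at the origin is $O(t^{-d})$. Recurrence can therefore be stable only on the line.

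## 1. Introduction

Whether a walker comes back to its starting point is one of the oldest questions about random walks. Pólya found that for the symmetric walk the answer depends only on the dimension [1]. Chung and Fuchs treated arbitrary steps, biased or not, by a single integral test on the characteristic function of one step [2].

Štefaňák, Jex and Kiss carried the Pólya number over to quantum walks [3]. They studied unbiased walks with tensor-product, Grover and Fourier coins, and constructed recurrent examples in every dimension [4]. In [5] they considered the two-state walk on a line with steps $r$ and $-1$. They found recurrence above the threshold $\rho=((r-1)/(r+1))^2$, where $\rho=|C_{11}|^2$ is the coin parameter. They closed by asking when walks with non-factorizable coins in higher dimensions are recurrent.

Parts of this question have been treated since. Kollár et al. classified the coins of the unbiased three-state walk on the triangular lattice [6], and Ampadu considered a biased Hadamard-type walk in the plane [7]. Localisation, the strongest form of recurrence, was related to eigenvalues of the propagator by Tate [8], and the localising coins of the square lattice were listed in [9]. Asymptotics of planar walks at non-degenerate points of the dispersion surface were obtained in [10]. To our knowledge no general criterion is available. The difficulty is that bands may cross and stationary points may be arbitrarily degenerate, so the usual stationary phase formulas do not apply. Recurrence under repeated measurement of a single walker [11] is a different notion, which we do not consider.

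In the present paper we give a criterion that makes no assumption on the bands, and we evaluate it for a class of walks that extends the model of [5] to all dimensions and all coins.

Section 2 defines the walks, and Section 3 finds the possible asymptotic forms of the amplitude at the origin. In Section 4 we derive the general criterion. In Section 5 we make it explicit for walks biased along one axis. Section 6 treats the biased Grover walk and shows that bias can create recurrence. In Section 7 we average over the coin, and we conclude in Section 8. Three technical arguments are given in the appendices.

## 2. Description of the walk

Fix steps $s_1,\dots,s_n\in\mathbb Z^d$ and a coin $C\in U(n)$. On $\ell^2(\mathbb Z^d)\otimes\mathbb C^n$ one step of the walk is

$$U=S(I\otimes C),\qquad S=\sum_{x,j}|x+s_j\rangle\langle x|\otimes|j\rangle\langle j| .$$

The particle starts at the origin with a normalized coin state $\psi$. Let $P_0(t)$ be the probability of finding it at the origin after $t$ steps. The Pólya number is $1-\prod_{t\ge1}(1-P_0(t))$. Following the criterion of [3–5], we call $\psi$ *recurrent* if

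$$\sum_t P_0(t)=\infty ,$$

and *transient* otherwise. Divergence is equivalent to the Pólya number being one, provided no single factor of the product vanishes.

The transient states span a subspace all of whose states are transient. We call the *coin* recurrent if it has a recurrent state. In that case all states outside a proper subspace are recurrent.

Our main example is the *Cartesian walk*, which has $n=2d$ and the steps

$$re_1,\ -le_1,\ \pm e_2,\ \dots,\ \pm e_d \tag{1}$$

with positive integers $r,l$. The choice $r=l=1$ gives the standard walk on $\mathbb Z^d$. The choice $d=l=1$ gives the walk of [5].

Throughout, $c$ denotes a positive constant that may change from line to line.

## 3. Time evolution of the walk

In the Fourier picture the propagator is

$$\tilde U(k)=D(k)C,\qquad D(k)=\mathrm{diag}\big(e^{\mathrm ik\cdot s_1},\dots,e^{\mathrm ik\cdot s_n}\big).$$

We denote its eigenvalues by $\lambda_j(k)$ and orthonormal eigenvectors by $v_j(k)$. We also regard $\tilde U$ as a matrix of Laurent polynomials in $z_i=e^{\mathrm ik_i}$. With $dk$ the normalized measure on the torus $\mathbb T^d$,

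$$P_0(t)=\|A_t\psi\|^2,\qquad A_t=\int\tilde U(k)^t\,dk .$$

To avoid the individual bands, consider the generating function

$$g(w)=\sum_{t\ge0}w^tA_t\psi=\int\big(1-w\tilde U(k)\big)^{-1}\psi\,dk,\qquad |w|<1 .$$

Each component is a period: the integral over a cycle of a rational differential form that depends rationally on $w$. We use two classical results, whose combination is standard for diagonals of rational functions [15].

* A period of this kind, with arbitrary complex coefficients, satisfies a linear differential equation with polynomial coefficients whose singular points are all regular and have rational exponents. This is the regularity and monodromy theorem for the Gauss–Manin connection [12, 13].
* For such a function, the asymptotics of the Taylor coefficients are obtained term by term from the expansions at the singularities on the circle of convergence [14, Chapter VI].

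By the first result, $g$ has finitely many singularities $e^{-\mathrm i\theta}$ on the unit circle. Near each one it is a finite sum of holomorphic functions multiplied by $(1-e^{\mathrm i\theta}w)^a\log^b(1-e^{\mathrm i\theta}w)$, with $a$ rational and $b$ a non-negative integer.

By the second result, such a power-logarithm contributes, to leading order, a non-zero multiple of $e^{\mathrm i\theta t}t^{-a-1}\log^bt$. The exception is $a\in\{0,1,2,\dots\}$, where the power of the logarithm is $b-1$ and the term with $b=0$ contributes nothing. Different terms at one singularity thus have different orders, while different singularities have different frequencies.

If there is no singularity on the circle, $A_t\psi$ decays exponentially. Otherwise we collect the contributions of largest order and obtain

$$A_t\psi=t^{-\alpha}(\log t)^{\beta}\Big(\sum_{j=1}^Je^{\mathrm i\theta_jt}\,b_j+o(1)\Big). \tag{2}$$

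Here $\alpha$ is rational, $\beta\ge0$ is an integer, $J\geq1$, the numbers $e^{\mathrm i\theta_j}$ are distinct, and the vectors $b_j$ are non-zero.

The squared norm of the sum in (2) has mean value $\sum_j\|b_j\|^2>0$. Therefore

$$\frac1T\sum_{T<t\le2T}P_0(t)\asymp T^{-2\alpha}(\log T)^{2\beta}. \tag{3}$$

In particular $\alpha\ge0$. Summing over dyadic $T$, we see that $\psi$ is recurrent exactly when (2) holds with $\alpha\le1/2$.

## 4. Asymptotics of the walk and an integral test for recurrence

The condition $\alpha\le1/2$ can be tested without finding $\alpha$. For $|w|<1$ put

$$H(w)=\int\big(1-w\tilde U(k)\big)^{-1/2}\psi\,dk=\sum_{t\ge0}\binom{2t}{t}4^{-t}\,w^tA_t\psi ,$$

and recall that $\binom{2t}t4^{-t}\sim(\pi t)^{-1/2}$.

If $\psi$ is transient, then $A_t\psi$ decays exponentially or $\alpha>1/2$. The series converges absolutely on the closed disc, so $H$ is bounded.

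If $\psi$ is recurrent, the sequence $\gamma_t=\pi^{-1/2}t^{-\alpha-1/2}(\log t)^\beta$ is eventually decreasing and not summable. By (2), for $0<\eta<1$,

$$H(\eta e^{-\mathrm i\theta_1})=O(1)+\sum_{t\ge2}\gamma_t\eta^t\Big(b_1+\sum_{j\ge2}e^{\mathrm i(\theta_j-\theta_1)t}b_j+o(1)\Big).$$

The terms with $j\ge2$ stay bounded as $\eta\uparrow1$, by summation by parts. The rest equals $(b_1+o(1))\sum_t\gamma_t\eta^t$, whose norm tends to infinity. Thus the growth of $H$ decides recurrence.

We next replace $H$ by positive integrals. For $|\lambda|=1$ define

$$W_p(k)=\sum_j\frac{|(v_j(k),\psi)|^2}{|\lambda-\lambda_j(k)|^{p}},\qquad \delta_\lambda(k)=\min_j|\lambda-\lambda_j(k)| .$$

Terms with zero numerator are omitted, and $1/0=\infty$. For $|\zeta|=1$ and $0\le\eta<1$ we have

$$|1-\eta\zeta|\ge\tfrac12|1-\zeta|,\qquad \mathrm{Re}\,(1-\eta\zeta)^{-1/2}\ge2^{-1/2}|1-\eta\zeta|^{-1/2}.$$

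The first inequality gives $\|H(\eta\bar\lambda)\|\le\sqrt2\int W_1^{1/2}dk$. The second, with Fatou's lemma, gives $\liminf_{\eta\uparrow1}\mathrm{Re}\,(\psi,H(\eta\bar\lambda))\ge2^{-1/2}\int W_{1/2}\,dk$. Hence

$$\int W_1^{1/2}\,dk<\infty\ \text{ for every }\lambda\quad\Longrightarrow\quad\psi\text{ is transient}, \tag{4}$$

$$\int W_{1/2}\,dk=\infty\ \text{ for some }\lambda\quad\Longrightarrow\quad\psi\text{ is recurrent}. \tag{5}$$

For every state, $W_1^{1/2}\le\delta_\lambda^{-1/2}$. On the other hand, the sum of $W_{1/2}$ over an orthonormal basis of states is at least $\delta_\lambda^{-1/2}$. Since $\delta_\lambda^{-1}$ is the norm of the resolvent, we have proved the following.

**Theorem 1.** *Let the dimension, the steps and the coin be arbitrary.*

*(a) The state $\psi$ is recurrent if and only if, for some $|\lambda|=1$,*

$$\lim_{\eta\uparrow1}\Big\|\int\big(1-\eta\bar\lambda\,\tilde U(k)\big)^{-1/2}\psi\,dk\Big\|=\infty .$$

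*(b) The coin is recurrent if and only if, for some $|\lambda|=1$,*

$$\int\big\|(\lambda-\tilde U(k))^{-1}\big\|^{1/2}\,dk=\infty . \tag{6}$$

This is a quantum counterpart of the Chung–Fuchs test, with the exponent $1/2$ in place of the classical exponent $1$.

The test is algebraic in nature. Put

$$F_\lambda(z)=\det(\lambda-\tilde U)=\sum_{I\subseteq\{1,\dots,n\}}(-1)^{|I|}\lambda^{n-|I|}\det C_I\;z^{\sum_{j\in I}s_j}, \tag{7}$$

where the $C_I$ are the principal submatrices of $C$. If $F_\lambda\equiv0$, the walk has a flat band and (6) holds. Otherwise $\delta_\lambda^2$ is comparable to a quotient of trigonometric polynomials, namely $|F_\lambda|^2/\|\mathrm{adj}(\lambda-\tilde U)\|_{\rm HS}^2$, with the Hilbert–Schmidt norm. Resolution of singularities [16] gives finitely many charts in which $\delta_\lambda\asymp\prod|y_i|^{a_i}$ and the Jacobian is $\asymp\prod|y_i|^{b_i}$. Then (6) holds exactly when $a_i\ge2(b_i+1)$ for some chart and some $i$.

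The dependence on the coin is algebraic too. In a semialgebraic family of functions, the parameters for which the function is Lebesgue integrable form a semialgebraic set [17]. We apply this to (6) in the coordinates $\tan(k_i/2)$, with parameters $(C,\lambda)$. We then add the algebraic set $F_\lambda\equiv0$ and project out $\lambda$. It follows that, *for any fixed steps, the recurrent coins form a semialgebraic subset of $U(n)$*. The single inequality of [5] is thus replaced by a finite Boolean combination of polynomial inequalities in the entries of the coin.

## 5. Recurrence of walks biased along one axis

We now evaluate the test for steps with the following property.

**(B)** At most two steps have a non-zero first coordinate, and $\sum_j|(s_j)_i|\le2$ for each $i\ge2$.

This covers the Cartesian walk (1), with any number of additional resting states. It also covers the triangular walk of [6], whose steps are $(1,0),(0,1),(-1,-1)$ in a lattice basis.

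The *width* of a Laurent polynomial in $z_i$ is the difference between its highest and lowest exponents of $z_i$. The polynomial *involves* $z_i$ if this width is positive. Factors are always taken up to monomials, and *square-free* means having no repeated factor.

### 5.1 Critical lines

Along a line $k+\tau e_i$, $\tau\in\mathbb R$, the eigenvalues and orthonormal eigenvectors can be chosen analytic in $\tau$, even at crossings [18, Chapter II]. We call the line *$(\lambda,\psi)$-critical* if some branch satisfies, at some $\tau_0$,

$$\lambda_j(\tau_0)=\lambda,\qquad\lambda_j'(\tau_0)=0,\qquad(v_j(\tau_0),\psi)\ne0 .$$

The lines parallel to $e_i$ are parametrized by $\mathbb T^{d-1}$. For $d=1$ there is a single line, which has measure one.

**Theorem 2.** *Assume (B). The state $\psi$ is recurrent if and only if there are an axis $i$ and a number $|\lambda|=1$ such that the $(\lambda,\psi)$-critical lines parallel to $e_i$ do not form a null set.*

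Recurrence therefore requires a flat band or a whole hypersurface of stationary points. Smaller sets of stationary points or crossings never suffice, however degenerate they are.

One direction is immediate. On a critical line $W_{1/2}\ge c/|\tau-\tau_0|$ near $\tau_0$, so the integral of $W_{1/2}$ along the line diverges. If these lines are not a null set, Tonelli's theorem and (5) give recurrence.

The converse rests on a lemma proved in Appendix A.

**Lemma.** *Let $f\neq0$ be a square-free Laurent polynomial of width at most two in each of $z_2,\dots,z_d$. Then $\int|f|^{-\gamma}dk<\infty$ for some $\gamma>1/2$.*

Fix $\lambda$ and suppose that, for every axis, almost no line is $(\lambda,\psi)$-critical. By (4) it suffices to show that $W_1^{1/2}$ is integrable.

*Step 1: a rational formula.* Write $\det(\zeta-\tilde U(z))=(\zeta-\lambda)^mG(z,\zeta)$ with $G(z):=G(z,\lambda)\not\equiv0$. By (7) and (B), $G(z)$ has width at most two in $z_2,\dots,z_d$ and contains at most four distinct powers of $z_1$. Consider a line on which $G$ does not vanish identically. Its zeros there have order at most two if $i\ge2$. By the Vandermonde determinant, they have order at most three if $i=1$.

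The zeros of $G$ in $(\mathbb C\setminus\{0\})^d$ are the points where $\lambda$ has algebraic multiplicity greater than $m$. Since $\tilde U(1/\bar z)=(\tilde U(z)^*)^{-1}$, this set is invariant under $z\mapsto1/\bar z$.

On almost every line exactly $m$ branches are identically equal to $\lambda$, and by assumption they are orthogonal to $\psi$. So $\psi\perp\ker(\lambda-\tilde U(k))$ for almost all $k$. Let $R(k)$ be the inverse of $\lambda-\tilde U(k)$ on the orthogonal complement of this kernel, extended by zero. Where $G\ne0$, it is the product of the non-zero numbers $\lambda-\lambda_j$, so

$$\|R\|\le2^n/|G| . \tag{8}$$

The polynomial $K(z,\zeta)=(G(z,\lambda)-G(z,\zeta))/(\lambda-\zeta)$ takes the value $G(z)/(\lambda-\lambda_j)$ at each eigenvalue $\lambda_j\neq\lambda$. Hence, almost everywhere,

$$R\psi=\frac{K(z,\tilde U)\psi}{G}=\frac Nq,\qquad W_1\le W_2^{1/2}=\|R\psi\|\le\frac c{|q|}. \tag{9}$$

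Here $N$ is a vector of Laurent polynomials, $q$ divides $G$, and the fraction is in lowest terms.

*Step 2: zeros of $q$ on lines.* By Gauss's lemma and Bézout's identity, the ideal generated by $q$ and the components of $N$ contains a non-zero Laurent polynomial free of $z_i$. So on almost every line parallel to $e_i$ they have no common zero. On such a line the order of a zero of $q$ equals the order of the pole of $\|R\psi\|$.

That order is $\max_j(\mu_j-\nu_j)$. Here $\mu_j$ and $\nu_j$ are the orders of vanishing of $\lambda-\lambda_j$ and $(v_j,\psi)$, and $j$ runs over the branches not identically equal to $\lambda$. The sum of the $\mu_j$ is the order of the zero of $G$. Since the line is not critical, $\mu_j\ge2$ forces $\nu_j\ge1$.

Thus the zeros of $q$ on almost every line are simple, with one possible exception:

**(E)** $i=1$, one branch has $\mu_j=3$ and $\nu_j=1$, all other $\mu_j$ vanish, and the zero of $q$ is double.

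*Step 3: repeated factors of $q$.* Suppose $q$ has a repeated factor involving $z_i$ for some $i\ge2$. For almost all unimodular values of the other variables, this factor has a root $z_i\ne0$. That root is a double root of $G$, and hence its only non-zero root. By the symmetry $z\mapsto1/\bar z$ it lies on the unit circle. This contradicts Step 2.

Therefore $q=p(z_1)h(z)$, where $h$ is square-free and has no factor depending on $z_1$ alone. Let $p_0$ be the product of the distinct linear factors of $p$. Away from the sets $z_1=a$, where $a$ is a unimodular multiple root of $p$, formula (9) gives

$$W_1^{1/2}\le c\,|p_0h|^{-1/2}.$$

This is integrable by the Lemma. A unimodular multiple root of $p$ can arise only through (E), and Appendix B shows that $W_1^{1/2}$ is integrable near it as well. This proves Theorem 2.

For $d=l=1$ we recover the saddle-point condition of [5], with one refinement. At the threshold value of $\rho$, with $r>1$, the saddle points found in [5] satisfy $z^{r+1}=1$. There $\tilde U$ is a multiple of the coin $C(\rho)$ of that paper. The eigenvector of $C(\rho)$ with eigenvalue $+1$ has group velocity $r-1\ne0$ and is orthogonal to the stationary eigenvector. At the threshold this one state is therefore transient.

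### 5.2 The condition on the coin

For the Cartesian walk, Theorem 2 leads to a condition that needs no diagonalisation. Fix an axis $i$ and let $w_\pm$ be the two entries of $D(k)$ that belong to it. Grouping the terms of (7) gives

$$F_\lambda=f_0+f_+w_++f_-w_-+f_{+-}w_+w_- .$$

The four coefficients are Laurent polynomials in the other variables, built from principal minors of $C$.

**Theorem 3.** *A coin of the Cartesian walk (1) is recurrent if and only if, for some $|\lambda|=1$, one of the following holds:*

1. *$F_\lambda\equiv0$;*
2. *$F_\lambda$ has a repeated factor involving some $z_i$, and for that axis $f_0f_{+-}\not\equiv f_+f_-$.*

For an axis $i\geq2$, condition 2 is the pair of relations

$$(f_0+f_{+-})^2\equiv4f_+f_-\not\equiv0,\qquad f_0\not\equiv f_{+-}.$$

To prove the theorem, apply Theorem 2 to the states of a basis. It shows that the coin is recurrent exactly when, for some $\lambda$ and $i$, a non-null set of lines carries a branch that is stationary at the value $\lambda$. This is so if $F_\lambda\equiv0$. Otherwise we may restrict attention to lines on which $F_\lambda$ does not vanish identically. Such a line carries a stationary branch exactly when, at some point, the order of the zero of $F_\lambda$ exceeds $\dim\ker(\lambda-\tilde U)$.

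Split off the two coin states of the axis and write

$$\tilde U=\begin{pmatrix}D_i&0\\0&1\end{pmatrix}V,\qquad V=\begin{pmatrix}V_{11}&V_{12}\\V_{21}&V_{22}\end{pmatrix},\qquad D_i=\mathrm{diag}(w_+,w_-).$$

The matrix $V$ is unitary and constant along the line. If $V_{22}u=\lambda u$ with $u\neq0$, unitarity gives $V_{12}u=0$, and $F_\lambda$ vanishes on the whole line. Hence $\lambda-V_{22}$ is invertible, and we can define an effective two-state coin

$$\Theta=\bar\lambda\big(V_{11}+V_{12}(\lambda-V_{22})^{-1}V_{21}\big).$$

It is unitary, because $V$ maps $(x,u)$ to $\lambda(\Theta x,u)$ when $u=(\lambda-V_{22})^{-1}V_{21}x$. Taking the Schur complement gives

$$F_\lambda=f_0\det(1-D_i\Theta),\qquad \dim\ker(\lambda-\tilde U)=\dim\ker(1-D_i\Theta),\qquad f_0f_{+-}-f_+f_-=-f_0^2\,\Theta_{12}\Theta_{21},$$

with $f_0\ne0$.

If $\Theta$ is diagonal, the order of every zero equals the dimension of the kernel, so there is no stationary branch. If $\Theta$ is not diagonal, the kernel has dimension at most one. A stationary branch then exists exactly when $F_\lambda$ has a multiple zero on the unit circle.

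It remains to see that every non-zero multiple root $z=z_i$ lies on that circle. If the two steps have equal length $r$, we have a quadratic in $z^r$, and the symmetry $z\mapsto1/\bar z$ suffices. If $r\ne l$, the equation $\det(1-D_i\Theta)=0$ reads, inside the disc,

$$z^l=B(z^r),\qquad B(w)=\det\Theta\;\frac{\overline{\Theta_{11}}-w}{1-\Theta_{11}w}.$$

The map $B$ is an automorphism of the disc, so $|B'(w)|=(1-|B(w)|^2)/(1-|w|^2)$. At a multiple root with $|z|=e^{-x}<1$, equality of the derivatives would give $l/\sinh lx=r/\sinh rx$. This is impossible, since $y/\sinh y$ is strictly decreasing for $y>0$. Roots outside the disc are excluded by symmetry.

Finally, multiple roots occur on a non-null set of lines exactly when the discriminant in $z_i$ vanishes identically. This means that $F_\lambda$ has a repeated factor involving $z_i$, and Theorem 3 follows.

## 6. Two walks with non-factorizable coins

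### 6.1 The biased Grover walk

Take the steps (1) with $d\ge2$ and $r\ne l$, and the Grover coin $C_{jj'}=2/n-\delta_{jj'}$. Let $\Pi_i=(\lambda+w_+)(\lambda+w_-)$ for axis $i$. The determinant formula for a rank-one perturbation gives

$$nF_\lambda=\prod_i\Pi_i\;\sum_iT_i,\qquad T_1=\frac{2(\lambda^2-z_1^{r-l})}{\Pi_1},\qquad T_i=\frac{2(\lambda^2-1)}{\Pi_i}\quad(i\ge2).$$

The function $T_1$ is non-zero and tends to zero as $z_1\to\infty$, so it is not constant. Hence $F_\lambda\not\equiv0$ for all $\lambda$, and the walk has no flat band.

For axis $i$ put $Y=\prod_{j\ne i}\Pi_j$ and $\sigma=\sum_{j\ne i}T_j$. Then

$$nf_0=\lambda^2Y(\sigma+2),\qquad nf_\pm=\lambda Y\sigma,\qquad nf_{+-}=Y(\sigma-2),$$

so $f_0f_{+-}\not\equiv f_+f_-$ for every axis.

For $i\ge2$ the discriminant is proportional to $((\lambda^2+1)\sigma+2(\lambda^2-1))^2-4\lambda^2\sigma^2$. Since $\sigma$ is not constant, it vanishes identically only for $\lambda=\pm1$. For $\lambda\neq\pm1$, the square of a repeated factor in $z_1$ alone would divide $\Pi_1\sigma+2(\lambda^2-z_1^{r-l})$ for two different values of $\sigma$. It would then divide $\lambda^2-z_1^{r-l}$, which has simple roots. So only $\lambda=\pm1$ remain, and there

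$$nF_\lambda=2(1-z_1^{r-l})\prod_{i\ge2}\lambda z_i^{-1}(z_i+\lambda)^2 .$$

At the double zero $z_i=-\lambda$ the eigenvector is $|i,+\rangle-|i,-\rangle$, where $|i,\pm\rangle$ belong to the steps $\pm e_i$.

We conclude that *the biased Grover walk is recurrent without localisation in every dimension $d\ge2$. Its transient states are exactly those with $\psi_{i,+}=\psi_{i,-}$ for all $i\ge2$.*

### 6.2 Recurrence created by bias

Now bias both axes of the plane, with steps $(r,0),(0,r),(-1,0),(0,-1)$ in this order. Let

$$C=\Sigma\,(1-2\xi\xi^T).$$

Here $\Sigma$ exchanges the coin states $1\leftrightarrow2$ and $3\leftrightarrow4$, and $\xi$ is a real vector with

$$\xi_1^2+\xi_2^2=\xi_3^2+\xi_4^2=\tfrac12,\qquad\xi_1\xi_2=-\tfrac1{12},\qquad\xi_3\xi_4=-\tfrac16 .$$

With $V=D\Sigma$ we have $F_\lambda=\det(\lambda-V)\,\xi^T(\lambda+V)(\lambda-V)^{-1}\xi$. The matrix $V$ consists of two $2\times2$ blocks whose squares are scalar. Put $k=(u+v,u-v)$ and $\lambda=e^{\mathrm i\omega}$. Up to a monomial factor, $F_\lambda$ equals

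$$\Phi=3\sin\big(2\omega-(r-1)u\big)-\cos(rv)\sin(\omega+u)-2\cos v\,\sin(\omega-ru).$$

A repeated factor of $F_\lambda$ would give a repeated factor of $\Phi$ as a Laurent polynomial in $e^{\mathrm iu}$ and $e^{\mathrm iv}$. Regard $\Phi$ as a polynomial in $y=\cos v$. A repeated factor involving $e^{\mathrm iv}$ requires either a double root in $y$ for all $u$, or a root $y=\pm1$ for all $u$. A repeated factor in $e^{\mathrm iu}$ alone requires a multiple zero of the leading coefficient.

For $r=1$,

$$\Phi=3\sin2\omega-y\,(3\sin\omega\cos u-\cos\omega\sin u).$$

The bracket is a non-zero harmonic in $u$ with simple zeros, so none of these cases occurs. By Theorem 3 every state is transient.

For $r=2$,

$$-\Phi=2a_1y^2+2a_2y-a_1-3a_3,\qquad a_1=\sin(\omega+u),\quad a_2=\sin(\omega-2u),\quad a_3=\sin(2\omega-u).$$

The discriminant contains the harmonic $e^{4\mathrm iu}$, the values at $y=\pm1$ contain $e^{2\mathrm iu}$, and $a_1$ has simple zeros. So again $F_\lambda$ is non-zero and square-free for every $\lambda$, and almost no line is critical. However, at $\omega=0$,

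$$\Phi=-2\sin u\,\big[\sin^2u+(\cos u-\cos v)^2\big].$$

Moreover $\partial_\omega\Phi=3$ at $\omega=u=v=0$, so the eigenvalue $1$ is simple at $k=0$. Near that point we therefore have $\delta_1\asymp|u|(u^2+v^4)$. For small $v$ the integral of $\delta_1^{-1/2}$ over $|u|\le v^2$ is at least $c/|v|$. Hence the integral (6) diverges.

Thus *the same coin is transient for $r=1$ and recurrent for $r=2$*. A single stationary point suffices for the recurrence. The example also shows that Theorem 2 cannot be extended to two biased axes.

## 7. Mean value over the coins and recurrence

We finally ask how common recurrence is. Let the steps be arbitrary, subject only to their affine span being $\mathbb R^d$. Draw the coin once from the Haar measure on $U(n)$ and keep it fixed during the walk. In Appendix C we derive, for $t\ge1$, the exact formula

$$\mathbb E\,\|A_t\|_{\rm HS}^2=\frac1t\sum_{j=0}^{\min(t,n)-1}(t+n-1-2j)\,q_j(t). \tag{10}$$

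To define $q_j(t)$, consider the semistandard tableaux of hook shape $(t-j,1^j)$ with entries in $\{1,\dots,n\}$. Then $q_j(t)$ is the fraction of them for which the steps labelled by the entries sum to zero.

The number of all such tableaux is $\binom{t+n-1-j}{t}\binom{t-1}{j}\asymp t^{n-1}$. To count those with zero sum, first choose the entries below the first row, in at most $2^n$ ways. The $n$ multiplicities of the entries in the first row then satisfy $d+1$ independent linear equations. This leaves at most $(t+1)^{n-1-d}$ choices. Hence (10) is $O(t^{-d})$.

By Fatou's lemma, almost every coin satisfies

$$\liminf_{T\to\infty}\;T^{d-1}\sum_{T<t\le2T}\|A_t\|_{\rm HS}^2<\infty .$$

Compare this with (3) for each state of a basis. Unless the decay is exponential, we must have $\alpha>d/2$, or $\alpha=d/2$ and $\beta=0$. Then (2) gives $\|A_t\|=O(t^{-d/2})$.

For $d\ge2$ the recurrent coins are therefore a null set. This set is semialgebraic by Section 4, so it has dimension less than that of $U(n)$. We arrive at the following result.

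**Theorem 4.** *Suppose the steps affinely span $\mathbb R^d$. For almost every coin, $P_0(t)=O(t^{-d})$ for all initial coin states. If $d\ge2$, the recurrent coins lie in a proper real algebraic subset of $U(n)$.*

## 8. Conclusions

We have answered the question of [5] by a necessary and sufficient condition for recurrence that holds for arbitrary coins and steps in any dimension. For Cartesian walks biased along at most one axis, the condition can be read off from the characteristic determinant, and the recurrent states are determined by the stationary eigenvectors.

On the line, recurrence occupies an open region of coins and survives bias [5]. In higher dimensions it can always be destroyed by an arbitrarily small change of the coin. Bias nevertheless acts in both directions there. It removes the localisation of the Grover walk without making it transient, and it can turn a transient walk into a recurrent one.

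For steps outside the class (B), our answer is the integral test of Theorem 1 and its algebraic form in Section 4. We have not listed the polynomial conditions on the coin in that case. Section 6.2 shows that such a list must account for degenerate stationary points as well as repeated factors.

## Appendix A. Integrability of square-free polynomials

For polynomials quadratic in each variable, integrability below the exponent $1/2$ belongs to the classical theory of trigonometric integrals [19]. Here we need to pass that exponent. A related improvement for irreducible polynomials of degree one in each variable is due to Bath, Mustață and Walther [20].

We first note that, for any Laurent polynomial $g\ne0$,

$$\int|g|^{-\varepsilon}dk<\infty\quad\text{for all small }\varepsilon>0. \tag{A.1}$$

Indeed, write $g$ as its leading coefficient in $z_d$ times linear factors. Hölder's inequality bounds the integral of the linear factors over $k_d$, uniformly in their roots. Induction on $d$ handles the leading coefficient.

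We prove the Lemma by induction on $d$. For $d=1$ the roots of $f$ are simple, so any $\gamma<1$ works. Let $d\ge2$. If $f$ does not involve $y=z_d$, the induction hypothesis applies directly. Otherwise, after multiplication by a monomial,

$$f=g_2y^2+g_1y+g_0,\qquad g_0\not\equiv0 .$$

Since $f$ is square-free, $\Delta=g_1^2-4g_0g_2\not\equiv0$. Put $M=\max_j|g_j|$.

Fix the other variables with $\Delta\ne0$. Factor $f=M'L_1L_2$, where $L_j=a_jy-b_j$, $|a_j|^2+|b_j|^2=1$ and $M'>0$. Then $M'\asymp M$ with absolute constants, and

$$|L_1|+|L_2|\ge|a_2L_1-a_1L_2|=|a_1b_2-a_2b_1|=|\Delta|^{1/2}/M'=:\sigma .$$

The part of the unit circle where $|L_j|\le x$ has measure at most $cx$. This is clear if $|a_j|\ge1/2$, and otherwise $|L_j|>1/3$ everywhere on the circle. Split the circle according to which $|L_j|$ is smaller. For $1/2<\gamma<1$ we get

$$\int|f|^{-\gamma}dk_d\le cM^{-\gamma}\int_0^\infty x^{-\gamma}\max(x,\sigma/2)^{-\gamma}dx\le cM^{-\gamma}\sigma^{1-2\gamma}\le cM^{-1/2}|\Delta|^{1/2-\gamma}. \tag{A.2}$$

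The last step uses that $M$ is bounded.

Next choose $y_0$ on the unit circle such that $f|_{y=y_0}$ is non-zero and square-free. All but finitely many $y_0$ will do. Indeed, for each $z_i$ with $i<d$ that $f$ involves, the discriminant and the extreme coefficients of $f$ in $z_i$ are non-zero Laurent polynomials. It suffices that they, and $f$ itself, remain non-zero at $y=y_0$.

We have $M\ge\frac13\big|f|_{y=y_0}\big|$. The induction hypothesis therefore gives $M^{-1/2}\in L^p$ for some $p>1$. By (A.1) and Hölder's inequality, the right side of (A.2) is integrable when $\gamma$ is close enough to $1/2$. This proves the Lemma.

## Appendix B. Cubic stationary points

We complete Step 3 of Section 5.1. Let $a$ be a unimodular multiple root of $p$, and write $z'=(z_2,\dots,z_d)$. Case (E) then holds at $(a,z')$ for almost every $z'$. So $a$ is a double root of $p$, and $G$ has a triple zero at $z_1=a$.

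All combinations of four given powers of $z_1$ with a triple zero at $a$ are proportional. Hence $G=G_1(z_1)G_2(z')$, where $G_1$ vanishes to order exactly three at $a$. It follows that $h$ depends only on $z'$. For small $x=|z_1-a|$, formula (9) gives

$$W_1^{1/2}\le c\,x^{-1}|h(z')|^{-1/2}. \tag{B.1}$$

We need a second bound with a better power of $x$. For almost every $z'$, the kernel of $\lambda-\tilde U(a,z')$ is spanned by the flat branches and the cubic branch. All of these are orthogonal to $\psi$. The matrix is normal, so $\psi$ lies in its range. Comparing the generic ranks of the matrix and the augmented matrix, we find a vector $\phi(z')$ of rational functions with $\psi=(\lambda-\tilde U(a,z'))\phi$. Thus

$$\psi=(\lambda-\tilde U(z))\phi+\big(\tilde U(z)-\tilde U(a,z')\big)\phi .$$

Apply $|R|^{1/2}=(R^*R)^{1/4}$ to this identity and use (8). We obtain, almost everywhere,

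$$W_1^{1/2}=\big\||R|^{1/2}\psi\big\|\le\|\phi\|\big(\sqrt2+cx\,|G|^{-1/2}\big)\le c\,x^{-1/2}|g(z')|^{-1}, \tag{B.2}$$

where $g$ is the product of $G_2$ and a common denominator of $\phi$.

The geometric mean of (B.1) and (B.2), with weights $1-\varepsilon$ and $\varepsilon$, is

$$W_1^{1/2}\le c\,x^{-1+\varepsilon/2}\,|h(z')|^{-(1-\varepsilon)/2}\,|g(z')|^{-\varepsilon}.$$

The first factor is integrable in $k_1$. For small $\varepsilon$ the rest is integrable in the other momenta, by the Lemma, (A.1) and Hölder's inequality.

## Appendix C. Mean value of the probability at the origin

We use standard facts about representations of $U(n)$ [21]. The expansion in hook characters is the one used for traces of powers of random unitary matrices in [22].

Let $\pi_j$ be the irreducible representation of shape $(t-j,1^j)$. The Frobenius formula gives $\mathrm{tr}\,V^t=\sum_j(-1)^j\,\mathrm{tr}\,\pi_j(V)$, with $0\le j<\min(t,n)$. Therefore

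$$\chi(C):=\mathrm{tr}\,A_t=\sum_j(-1)^j\,\mathrm{tr}\big(E_j\pi_j(C)\big),\qquad E_j=\int\pi_j(D(k))\,dk .$$

The operator $E_j$ is the orthogonal projection onto the weight spaces with zero total displacement. Weights are counted by semistandard tableaux, so $\mathrm{tr}\,E_j/\dim\pi_j=q_j(t)$. By Schur orthogonality, the summands of $\chi$ are orthogonal in $L^2(U(n))$ and have squared norms $q_j(t)$.

Let $X_1,\dots,X_{n^2}$ be a Hilbert–Schmidt orthonormal basis of the anti-Hermitian matrices. Let $\partial_a$ be the derivative along $Ce^{\tau X_a}$ at $\tau=0$. Then $\partial_a\chi=t\,\mathrm{tr}(A_tX_a)$, and so

$$t^2\,\mathbb E\|A_t\|_{\rm HS}^2=\mathbb E\sum_a|\partial_a\chi|^2=\mathbb E\Big[\bar\chi\,\Big(-\sum_a\partial_a^2\Big)\chi\Big].$$

On matrix elements of the representation with highest weight $(\kappa_1,\dots,\kappa_n)$, the Casimir operator $-\sum_a\partial_a^2$ acts as the scalar $\sum_i\kappa_i(\kappa_i+n+1-2i)$. For the hook $(t-j,1^j)$ this equals $t(t+n-1-2j)$. Formula (10) follows.
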